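# A Uniform Hájek Representation for Aligned Center-Outward Ranks in Semiparametric VAR Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hájek representation of serial statistics based on center-outward ranks and signs holds uniformly over root-$n$ neighborhoods of the parameter of a vector autoregressive (VAR) model, with an explicit linear drift. The innovation density only needs finite variance and finite Fisher information, and no regularity of the transport map is required. As a consequence, (a) the asymptotic linearity previously assumed in the theory of center-outward rank tests is proved, in its pointwise form for arbitrary square-integrable scores, and (b) any root-$n$ consistent estimator can be plugged in without discretization. The uniform result covers sign, Spearman, and van der Waerden scores, and all continuous scores with modulus of continuity $o(1/\sqrt{\log(1/\delta)})$. A one-dimensional example shows that this $o$ cannot be replaced by $O$.

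## 1 Introduction

Rank-based methods owe their validity to the distribution-freeness of the ranks of i.i.d. innovations. In time series practice, however, innovations are not observed. What gets ranked are residuals computed from an estimated parameter, and these *aligned* ranks are neither exchangeable nor distribution-free.

The usual justification for using them has two parts. A *Hájek representation* replaces the rank statistic $T(\theta_0)$, computed at the true parameter, with a sum $\bar T$ involving only the innovations. *Asymptotic linearity* then accounts for a perturbation of the parameter:
$$T(\theta_0+n^{-1/2}\tau)-\bar T+\Upsilon\tau=o_{\rm P}(1)\quad\text{for each }\tau. \tag{1.1}$$
An estimator chooses its $\tau$ after seeing the data, so (1.1) applies only to artificially discretized estimators. The estimators used in practice call for
$$\sup_{|\tau|\le M}\big|T(\theta_0+n^{-1/2}\tau)-\bar T+\Upsilon\tau\big|=o_{\rm P}(1). \tag{1.2}$$

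In dimension one, results of type (1.2) go back to Jurečková (1969) for regression and to Koul and Ossiander (1994) for autoregression. Their proofs rely on the ordering of the real line. In higher dimension, the center-outward ranks and signs of Chernozhukov et al. (2017) and Hallin et al. (2021) solve an assignment problem, and a small change in the parameter may reassign the residuals along long cycles.

For these ranks, nonserial Hájek representations are given by Hallin, Hlubinka, and Hudecová (2023) and Deb et al. (2021). The serial one is the main result of Hallin, La Vecchia, and Liu (2020), henceforth HLL. It holds at the true parameter, for continuous scores and non-vanishing densities. HLL postulate (1.1) as their Assumption 3 and discretize their estimators, as does the R-estimation theory of Hallin, La Vecchia, and Liu (2022). More recently, Hallin, Werker, and Zhou (2026) study the efficiency of these ranks at specified parameter values. Ding et al. (2026) obtain asymptotic normality in transport-rank regression under stability and curvature conditions, which they verify for entropically regularized ranks. To the best of our knowledge, (1.2) has not been proved for center-outward ranks in dimension $d\ge2$.

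We prove (1.2), and identify the regularity it requires from the scores. The proof does not follow the optimal assignment as $\tau$ varies. It shows instead that all the assignments that occur belong to polynomially many families, each of polynomial size and each equivariant under permutations of the residuals. An exponential inequality for random permutations then applies to all of them at once.

Section 2 sets the notation. Section 3 contains the representation results; the main one is Proposition 3.2(ii), and Proposition 3.3 establishes its sharpness. Section 4 turns to central sequences, tests, and standard scores. The proofs are in Appendices A–D.

## 2 Methodological background

### 2.1 Notation and general setting

Consider the $d$-dimensional VAR($p$) model
$$X_t=\theta Y_t+\epsilon_t,\qquad Y_t:=(X_{t-1}',\dots,X_{t-p}')',\qquad t=1,\dots,n,$$
with $\theta=(A_1,\dots,A_p)\in\mathbb R^{d\times pd}$ and fixed initial values. The $\epsilon_t$ are i.i.d. with distribution $P$ and density $f$. The true value $\theta_0$ satisfies $\det(I_d-\sum_jA_jz^j)\ne0$ for $|z|\le1$. Unless otherwise stated, probabilities are computed under $(\theta_0,f)$. We write $|\cdot|$ for Euclidean and Frobenius norms, and $C$ for constants that do not depend on $n$, $\tau$, or the lag.

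The residuals are $Z_t(\theta):=X_t-\theta Y_t$. For $\theta_\tau:=\theta_0+n^{-1/2}\tau$, put
$$Z_t^\tau:=Z_t(\theta_\tau)=\epsilon_t-n^{-1/2}\tau Y_t .$$
Define the Green matrices by $\sum_{u\ge0}G_u(\theta)z^u=(I_d-\sum_jA_jz^j)^{-1}$, with $G_u=0$ for $u<0$. Let $H_u(\theta):=(G_{u-1}',\dots,G_{u-p}')'$ and $H_u:=H_u(\theta_0)$. Then
$$Y_t=y_t(\theta)+\sum_{u=1}^{t-1}H_u(\theta)Z_{t-u}(\theta), \tag{2.1}$$
with $y_t(\theta)$ deterministic. For some $\rho<1$, the quantities $|y_u(\theta)|$, $|H_u(\theta)|$, and $|\nabla_\theta H_u(\theta)|$ are at most $C\rho^u$ in a neighborhood of $\theta_0$.

**Assumption 1.** The density $f$ has mean zero and finite second moments, and $f^{1/2}$ has a square-integrable mean-square gradient.

This retains only parts (ii) and (iii) of Assumption 1 in HLL. In particular, $f$ may vanish, be unbounded, or have disconnected support. Under Assumption 1, the $|Y_t|^2$ are uniformly integrable. With $\varphi_f:=-2\nabla f^{1/2}/f^{1/2}$ and $\mathcal I:={\rm E}|\varphi_f(\epsilon_1)|^2$, we have
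$$\int\big(f^{1/2}(z+h)-f^{1/2}(z)\big)^2dz\le\frac{\mathcal I|h|^2}4,\qquad\int|f(z+h)-f(z)|\,dz\le\mathcal I^{1/2}|h|. \tag{2.2}$$

### 2.2 Center-outward ranks and signs

A *grid* is an $n$-tuple of points of the closed unit ball, repetitions allowed. Its empirical distribution $\nu_n$ is assumed to converge weakly, at no particular rate, to some $\nu$. In HLL, $\nu$ is the spherical uniform ${\rm U}_d$. By McCann (1995), there is a $P$-a.e. unique gradient of a convex function $F$ pushing $P$ forward to $\nu$. Put $U_t:=F(\epsilon_t)$.

A *coupling* is a rearrangement $\gamma=(\gamma_1,\dots,\gamma_n)$ of the grid. Its *deficit* at $z\in(\mathbb R^d)^n$ is
$$\operatorname{def}(z,\gamma):=\max_{\tilde\gamma}\sum_t\langle z_t,\tilde\gamma_t\rangle-\sum_t\langle z_t,\gamma_t\rangle,$$
and it satisfies
$$|\operatorname{def}(z,\gamma)-\operatorname{def}(\tilde z,\gamma)|\le2\sum_t|z_t-\tilde z_t|. \tag{2.3}$$
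A coupling is *optimal* if its deficit is zero, that is, if it minimizes $\sum_t|z_t-\gamma_t|^2$.

Let $\gamma(\theta)$ be an optimal coupling for $Z(\theta)$. The modulus and direction of $\gamma_t(\theta)$ are the rescaled center-outward rank and the sign of $Z_t(\theta)$. For given $\theta$, this coupling is a.s. unique. Ties do occur as $\theta$ varies, and *suprema over the parameter are always taken over all optimal couplings as well*.

## 3 A uniform Hájek representation for serial center-outward rank statistics

### 3.1 Representation at the true parameter

The *scores* $a_1,a_2$ are $\mathbb R^d$-valued functions on the grid, and they may depend on $n$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

**Assumption 2.** There exist $J_1,J_2\in L^2(\nu)$ such that $\|a_\ell-\chi\|_{\nu_n}\to\|J_\ell-\chi\|_\nu$ for $\ell=1,2$ and every bounded continuous $\chi$.

In view of Lemma A1, this is necessary for $a_\ell(\gamma_1(\theta_0))-J_\ell(U_1)\to0$ in quadratic mean. It implies that $\|a_\ell\|_\infty=o(n^{1/2})$.

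For $n$-tuples $x,y$ with averages $\bar x,\bar y$, and $1\le i<n$, let
$$\mathcal C_i(x,y):=n^{-1/2}\sum_{t=i+1}^n(x_t-\bar x)(y_{t-i}-\bar y)'.$$
Functions act on $n$-tuples termwise, and a superscript $\circ$ denotes centering at the mean. The rank-based cross-covariance matrix and its representation are
$$T_i(\theta):=\mathcal C_i\big(a_1(\gamma(\theta)),a_2(\gamma(\theta))\big),\qquad\bar T_i:=n^{-1/2}\sum_{t=i+1}^nJ_1^\circ(U_t)J_2^\circ(U_{t-i})'.$$
HLL work with $(n-i)^{-1/2}\sum_ta_1(\gamma_t)a_2(\gamma_{t-i})'$, centered at its permutation mean. Expanding the products shows that this differs from $(n/(n-i))^{1/2}T_i$ by at most
$$C\,i\,(1+\|a_1\|_\infty+\|a_2\|_\infty)/(n-i)^{1/2}.$$
The two versions are therefore interchangeable at fixed lags and in sums with geometrically decreasing weights.

**Proposition 3.1.** *Let $P$ be any absolutely continuous distribution, and write $\gamma=\gamma(\theta_0)$.*

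*(i) Let $a$ be a function of two gridpoints and let $J\in L^2(\nu\otimes\nu)$. Put $m_n:={\rm E}\,a(\gamma_2,\gamma_1)$ and $V_n:=[n(n-1)]^{-1}\sum_{s\ne t}J(U_s,U_t)$. For $n\ge4$ and $1\le i<n$,*
$${\rm E}\Big|(n-i)^{-1/2}\sum_{t>i}\big[a(\gamma_t,\gamma_{t-i})-m_n-J(U_t,U_{t-i})+V_n\big]\Big|^2\le12\,{\rm E}\big|a(\gamma_2,\gamma_1)-J(U_2,U_1)\big|^2 .$$

*(ii) Under Assumption 2, $\max_{1\le i<n}\frac n{n-i}\,{\rm E}|T_i(\theta_0)-\bar T_i|^2\to0$.*

See Appendix A for the proof. It follows the permutation argument of Hallin, Ingenbleek, and Puri (1985) and HLL, without their conditions on the density or the continuity of the scores.

Both scores must be centered in $\bar T_i$, and Proposition 3.2 of HLL should be read with that restriction. Indeed, take $J_1$ a nonzero constant and $J_2(u)=u$. Their normalized rank statistic then tends to zero, whereas the uncentered sum $n^{-1/2}\sum_tJ_1U_{t-i}'$ does not.

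### 3.2 Representation for aligned ranks

Uniformity in the parameter requires the following.

**Assumption 3.**

(i) For some integer $K_0\ge0$, distinct gridpoints are at distance at least $n^{-K_0}$.

(ii) For every $\kappa>0$ and $\ell=1,2$,
$$\inf\{\|a_\ell-\chi\|_{\nu_n}^2:\ \chi\text{ is }n^\kappa\text{-Lipschitz on the unit ball}\}=o(1/\log n).$$

(iii) $\|a_1\|_\infty\|a_2\|_\infty=o(n^{1/2}/\log^2n)$.

These conditions concern only objects chosen by the statistician, and they do not involve $f$. Define
$$K_1:={\rm E}[J_1(U_1)\varphi_f(\epsilon_1)'],\qquad K_2:={\rm E}[J_2(U_1)\epsilon_1'],$$
$$R_i(\tau):=T_i(\theta_0+n^{-1/2}\tau)-\bar T_i+K_1\tau H_iK_2'.$$

**Proposition 3.2.** *Let Assumptions 1 and 2 hold, and let $w_i\ge0$ be summable.*

*(i) For any bounded deterministic sequence $\tau_n$, $\ \sum_{i<n}w_i|R_i(\tau_n)|=o_{\rm P}(1)$.*

*(ii) If Assumption 3 also holds, then for every $M<\infty$,*
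$$\sum_{i<n}w_i\sup_{|\tau|\le M}|R_i(\tau)|=o_{\rm P}(1).$$

See Appendices B and C for the proof. Both conclusions extend to contiguous alternatives.

Since ${\rm vec}(K_1\tau H_iK_2')=(K_2\otimes K_1)(H_i'\otimes I_d)\,{\rm vec}\,\tau$, part (i) proves Assumption 3 of HLL. It is derived from Proposition 3.1 by contiguity, in the spirit of van den Akker et al. (2015). Contiguity handles only one $\tau$ at a time, however, and part (ii) needs a different argument.

### 3.3 Sharpness

Let $J_1,J_2$ be continuous on the closed ball, with modulus of continuity $\omega$, and let $a_\ell$ be the restriction of $J_\ell$ to the grid. Assumptions 2 and 3(iii) then hold. Coordinatewise, the function $\inf_v\{J_\ell(v)+L|u-v|\}$ is $L$-Lipschitz in $u$ and lies within $\omega(C/L)$ of $J_\ell$. Hence Assumption 3(ii) holds as soon as
$$\omega(\delta)=o\big((\log(1/\delta))^{-1/2}\big)\quad\text{as }\delta\to0. \tag{3.1}$$

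**Proposition 3.3.** *Let $d=p=1$, $\theta_0=0$, $X_0=0$, and $f(z)=\cos^2(\pi z/2)$ on $[-1,1]$. Take the grid $g_j=-1+2j/(n+1)$, $j=1,\dots,n$, and $J_2(u)=u$. There exist $c>0$ and a function $J_1$ with modulus of continuity $O((\log(1/\delta))^{-1/2})$ such that*
$$\limsup_{n\to\infty}{\rm P}\Big[\sup_{|\tau|\le1}|R_2(\tau)|>c\Big]=1 .$$

See Appendix D for the proof. Thus $o$ cannot be replaced by $O$ in (3.1) or in Assumption 3(ii). In particular, continuous scores always satisfy (1.1), but they need not satisfy (1.2).

## 4 Center-outward rank-based central sequences and tests

### 4.1 Plugging in estimators

In matrix form, the rank-based central sequence and its representation are
$$\Delta(\theta):=\sum_{i<n}T_i(\theta)H_i(\theta)',\qquad\bar\Delta:=\sum_{i<n}\bar T_iH_i'.$$
Let $\Psi:=\sum_{i\ge1}H_iK_2'H_i'$ and $\Sigma_\ell:={\rm Cov}\,J_\ell(U_1)$. By the martingale central limit theorem, ${\rm vec}\,\bar\Delta$ is asymptotically centered normal with covariance $(\sum_iH_i\Sigma_2H_i')\otimes\Sigma_1$.

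**Corollary 4.1.** *Let Assumptions 1–3 hold. For any estimator such that $\hat\theta-\theta_0=O_{\rm P}(n^{-1/2})$,*
$$\Delta(\hat\theta)=\bar\Delta-K_1\,n^{1/2}(\hat\theta-\theta_0)\,\Psi+o_{\rm P}(1). \tag{4.1}$$
*If, moreover, $K_1$ and $\Psi$ are invertible and $\Delta(\hat\theta)=o_{\rm P}(1)$, then $n^{1/2}(\hat\theta-\theta_0)=K_1^{-1}\bar\Delta\Psi^{-1}+o_{\rm P}(1)$.*

*Proof.* For $|\tau|\le M$, replacing $H_i(\theta_\tau)$ by $H_i$ changes $\Delta(\theta_\tau)$ by at most
$$Cn^{-1/2}\sum_i\rho^i\Big(1+|\bar T_i|+\sup_{|\tau|\le M}|R_i(\tau)|\Big)=o_{\rm P}(1).$$
Apply Proposition 3.2(ii) with $w_i=\rho^i$, then let $M\to\infty$. ∎

By (4.1), finite differences of $\Delta$ around $\hat\theta$, with step $n^{-1/2}$, consistently estimate $\Upsilon:=\Psi'\otimes K_1$.

The order-identification test of HLL is a quadratic form in $\Delta_{II}-\Upsilon_{21}\Upsilon_{11}^{-1}\Delta_I$, where block $I$ corresponds to the coefficients estimated under the null. Expansion (4.1) shows that the estimation error cancels in this combination. This is the only role of their Assumption 3 and of asymptotic discreteness. For centered scores and grids as above, both can therefore be deleted from their Proposition 5.2.

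### 4.2 Some standard score functions

**Example 1** (*Sign, Spearman, and van der Waerden scores*). Take the grid of HLL. It has radii $l/(n_R+1)$, $l=1,\dots,n_R$, along finitely many directions, together with some copies of the origin. Assume that the directions are polynomially separated, so that Assumption 3(i) holds.

Let $J(u)=j(|u|)u/|u|$ and $J(0)=0$, where
$$|j(r)|\le C\big(1-\log(1-r)\big),\qquad|j'(r)|\le C\,[r(1-r)]^{-C}.$$
This includes $j=1$, $j(r)=r$, and the square root of the $\chi^2_d$ quantile function. The scores are $O(\log n)$ on the grid, which gives Assumption 3(iii).

Multiply $J$ by a piecewise linear radial cutoff that equals one on $[2\delta,1-2\delta]$ and zero outside $[\delta,1-\delta]$. The result has Lipschitz constant $O(\delta^{-C})$. Its squared distance to $J$, under both $\nu_n$ and ${\rm U}_d$, is $O(\delta\log^2(1/\delta))$ uniformly in $n$. Assumptions 2 and 3(ii) follow.

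**Example 2** (*Arbitrary square-integrable scores*). Let $G_n\sim\nu_n$ and $U\sim\nu$ be such that $G_n-U\to0$ in probability, and put $a_\ell(g):={\rm E}[J_\ell(U)\mid G_n=g]$. Approximating $J_\ell$ by bounded continuous functions shows that Assumption 2 holds. Propositions 3.1 and 3.2(i) thus apply to every pair $J_1,J_2\in L^2(\nu)$.

## 5 Conclusion

Under finite variance and finite Fisher information, aligned center-outward rank statistics admit a locally uniform Hájek representation, and the logarithmic condition on the scores is optimal.

Two questions remain open. First, the example in Proposition 3.3 embeds in any dimension by placing the grid on a diameter, but we do not know whether Assumption 3(ii) can be relaxed for evenly spread grids when $d\ge2$. Second, we do not claim that Assumptions 3(i) and 3(iii) are necessary.

## Appendix A: Proof of Proposition 3.1

The following consistency result is known; see, e.g., Deb and Sen (2023).

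**Lemma A1.** *Let $P$ be absolutely continuous. Then $\gamma_1(\theta_0)-U_1\to0$ in probability. If $F_n$ is the gradient of a convex function pushing $P$ forward to $\nu_n$, then $F_n\to F$ in $P$-probability.*

*Proof.* The measures $n^{-1}\sum_t\delta_{(\epsilon_t,\gamma_t)}$ have cyclically monotone supports, and their marginals converge a.s. to $P$ and $\nu$. By McCann (1995), cyclical monotonicity passes to weak limits, and the law of $(\epsilon_1,U_1)$ is the only cyclically monotone coupling of $P$ and $\nu$. So these measures converge a.s. to that law. By exchangeability, so does the law of $(\epsilon_1,\gamma_1)$. Approximating $F$ in $L^1(P)$ by bounded continuous functions gives the first claim. The second is proved in the same way. ∎

**Proof of (i).** It suffices to consider real-valued kernels. Given the unordered sample,
$$a(\gamma_s,\gamma_t)-m_n-J(U_s,U_t)+V_n=c_{\pi(s)\pi(t)},$$
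where $\pi$ is a uniform permutation and $c$ is a fixed array with $\sum_{s\ne t}c_{st}=0$. Let $\sigma^2$ be the average of the $c_{st}^2$. Since centering reduces second moments, ${\rm E}\sigma^2\le{\rm E}|a(\gamma_2,\gamma_1)-J(U_2,U_1)|^2$.

Each ordered pair of indices meets $4n-6$ ordered pairs. Expanding $(\sum c_{st})^2=0$ therefore gives, conditionally,
$$\big|{\rm E}\,c_{\pi(1)\pi(2)}c_{\pi(3)\pi(4)}\big|\le\frac{(4n-6)\sigma^2}{(n-2)(n-3)}.$$
A sum over $m\le n/2$ disjoint pairs thus has second moment at most $6m\sigma^2$. The pairs $(t,t-i)$ form disjoint paths, so they split into two families of disjoint pairs. This yields the bound $12(n-i)\sigma^2$.

**Proof of (ii).** Apply (i) to $a=a_1^\circ a_2^{\circ\prime}$ and $J=J_1^\circ J_2^{\circ\prime}$. Then $m_n=O(1/n)$, and ${\rm E}|V_n|^2=O(n^{-2})$ because the kernel is degenerate. It remains to show that the right-hand side in (i) tends to zero.

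Choose bounded continuous $\chi_\ell$ with $\|J_\ell^\circ-\chi_\ell\|_\nu<\delta\le1$. By Assumption 2, $\|a_\ell^\circ-\chi_\ell\|_{\nu_n}<\delta$ for large $n$. Under sampling without replacement,
$${\rm E}|x(\gamma_2)|^2|y(\gamma_1)|^2\le2\|x\|_{\nu_n}^2\|y\|_{\nu_n}^2 .$$
Replacing both $a$ and $J$ by $\chi_1\chi_2'$ therefore costs $O(\delta)$ in $L^2$. For that kernel, the claim follows from Lemma A1. ∎

## Appendix B: Proof of Proposition 3.2(i)

In Appendices B and C we argue entry by entry, so scores are real-valued. Call a sequence of $C^2$ functions $\psi_n:\mathbb R^d\to\mathbb R$ *regular* if $\sup|D^j\psi_n|\le Cn^{1/64+j/8}$ for $j=0,1,2$.

**Lemma B1.** *Let Assumption 1 hold. For $\ell=1,2$, let $\psi_{\ell n}$ be regular and converge to $J_\ell\circ F$ in $L^2(P)$. Then*
$$\max_{i<n}{\rm E}\sup_{|\tau|\le M}\big|\mathcal C_i(\psi_{1n}(Z^\tau),\psi_{2n}(Z^\tau))-\bar T_i+K_1\tau H_iK_2'\big|\to0 .$$

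*Proof.* We may assume ${\rm E}\psi_{\ell n}(\epsilon_1)=0$. Put $\Lambda:=n^{9/64}$, so that $\Lambda^2=o(n^{1/2})$. All bounds below are uniform in $i$.

For any set $I$ of indices,
$$\sup_{|\tau|\le M}\Big|n^{-1}\sum_{t\in I}\psi_{\ell n}(Z_t^\tau)\Big|\le\Big|n^{-1}\sum_{t\in I}\psi_{\ell n}(\epsilon_t)\Big|+C\Lambda n^{-3/2}\sum_t|Y_t|,$$
which is $O(\Lambda n^{-1/2})$ in $L^2$. Omitting the averages in $\mathcal C_i$ therefore costs $O(\Lambda^2n^{-1/2})$ in $L^1$. Up to another error of that order, Taylor's formula turns what remains into
$$n^{-1/2}\sum_{t>i}\psi_{1n}(\epsilon_t)\psi_{2n}(\epsilon_{t-i})-\frac1n\sum_{t>i}\nabla\psi_{1n}(\epsilon_t)'\tau Y_t\,\psi_{2n}(\epsilon_{t-i})-\frac1n\sum_{t>i}\psi_{1n}(\epsilon_t)\nabla\psi_{2n}(\epsilon_{t-i})'\tau Y_{t-i}.$$

The first sum minus $\bar T_i$ is a sum of martingale differences, and it tends to zero in $L^2$. The third sum is linear in $\tau$, with martingale coefficients of order $\Lambda^2n^{-1/2}$ in $L^2$.

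For the same reason, $\nabla\psi_{1n}(\epsilon_t)'$ can be replaced in the second sum by its mean. Integrating by parts, this mean is ${\rm E}[\psi_{1n}\varphi_f']$, which tends to $K_1$.

Finally, insert (2.1) into $n^{-1}\sum_{t>i}Y_t\psi_{2n}(\epsilon_{t-i})$. For each $u$, the variables $\epsilon_{t-u}\psi_{2n}(\epsilon_{t-i})$ are uncorrelated in $t$, and they are centered unless $u=i$. The average is thus
$$(1-i/n)H_i\,{\rm E}[\epsilon_1\psi_{2n}(\epsilon_1)]+O(\Lambda n^{-1/2})\quad\text{in }L^1 .$$
Since $i|H_i|$ is bounded and ${\rm E}[\epsilon_1\psi_{2n}(\epsilon_1)]\to K_2'$, the result follows. ∎

**Proof of Proposition 3.2(i).** We first check contiguity, by the standard argument. Put $h_t:=n^{-1/2}\tau_nY_t$ and $W_t:=[f(\epsilon_t-h_t)/f(\epsilon_t)]^{1/2}-1$.

By (2.2), the first two conditional moments of $W_t$ given the past are $O(|h_t|^2)$. Hence $\sum W_t$ and $\sum W_t^2$ are $O_{\rm P}(1)$. By mean-square differentiability, the conditional probability that $|W_t|>1/2$ is at most $|h_t|^2\delta(h_t)$, where $\delta$ is bounded and $\delta(h)\to0$ as $h\to0$. Uniform integrability of the $|Y_t|^2$ then gives ${\rm P}[\max_t|W_t|>1/2]\to0$.

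The log-likelihood ratio $2\sum\log(1+W_t)$ is therefore bounded below in probability. It follows that events whose probability vanishes under $\theta_{\tau_n}$ also have vanishing probability under $\theta_0$.

Now choose regular sequences $\psi_{\ell n}\to J_\ell\circ F$. To obtain them, take smooth compactly supported approximations and repeat each one sufficiently many times. Proposition 3.1(ii) and Lemma B1 at $\tau=0$ show that
$$\sum_iw_i\big|T_i(\theta)-\mathcal C_i\big(\psi_{1n}(Z(\theta)),\psi_{2n}(Z(\theta))\big)\big|$$
tends to zero in probability when $\theta$ is the true parameter. Its law in that case does not depend on $\theta$. Take $\theta=\theta_{\tau_n}$, return to $\theta_0$ by contiguity, and apply Lemma B1. ∎

## Appendix C: Proof of Proposition 3.2(ii)

Put $\|x\|_n^2:=n^{-1}\sum_t|x_t|^2$ and
$$\eta:=n^{-K_0-6},\qquad\mathcal S(z):=\{\gamma:\operatorname{def}(z,\gamma)\le\eta\}.$$
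Writing $z\circ\pi:=(z_{\pi(t)})_t$, we have the equivariance $\mathcal S(z\circ\pi)=\{\gamma\circ\pi:\gamma\in\mathcal S(z)\}$. Statements below are for $n$ large enough, uniformly in $|\tau|\le M$.

### C.1 A rate that does not depend on the grid

Let $P_n$ be the empirical distribution of the $\epsilon_t$, and let $\mathcal W$ be its Wasserstein-1 distance to $P$. Under finite variance, ${\rm E}\mathcal W=O(n^{-\beta})$ for some $\beta>0$ (Fournier and Guillin 2015, Theorem 1). We take $\beta\le1/8$.

By Kantorovich duality, there is a function $\Phi_n^*$ on the grid such that a maximizer $F_n(z)$ in
$$\Phi_n(z):=\max_g\{\langle z,g\rangle-\Phi_n^*(g)\}$$
pushes $P$ forward to $\nu_n$. The function $\Phi_n$ is convex and 1-Lipschitz.

The next lemma controls its subgradients through averaged second differences. Related estimates are used by Carlier et al. (2025) and Ford (2026).

**Lemma C1.** *We have*
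$$\sup_{|\tau|\le M}\max_{\gamma\in\mathcal S(Z^\tau)}\|\gamma-F_n(\epsilon)\|_n=O_{\rm P}(n^{-\beta/4}),\qquad\sup_{|y|\le n^{-\beta}}\|F_n(\cdot+y)-F_n\|_P=O(n^{-\beta/4}).$$

*Proof.* Put $e(z,g):=\Phi_n(z)+\Phi_n^*(g)-\langle z,g\rangle\ge0$. For any gridpoint $g$ and any $v$,
$$\langle v,g\rangle\le\Phi_n(z+v)-\Phi_n(z)+e(z,g).$$
Apply this to $g$ and to $F_n(z)$, with $v=\pm re_k$ running over the coordinate directions. We obtain
$$|g-F_n(z)|\le\frac{D_r(z)+d\,e(z,g)}r,\qquad D_r(z):=\sum_{k=1}^d[\Phi_n(z+re_k)+\Phi_n(z-re_k)-2\Phi_n(z)]. \tag{C.1}$$
By (2.2),
$${\rm E}D_r(\epsilon_1)=\sum_k\int[\Phi_n(z+re_k)-\Phi_n(z)][f(z)-f(z+re_k)]\,dz\le d\,\mathcal I^{1/2}r^2 .$$

Let $\mu:={\rm E}\langle\epsilon_1,F_n(\epsilon_1)\rangle=\int\Phi_n\,dP+\int\Phi_n^*\,d\nu_n$. Since $\Phi_n$ is 1-Lipschitz,
$$\int\Phi_n\,dP_n+\int\Phi_n^*\,d\nu_n\le\mu+\mathcal W .$$
Gluing $F_n$ with an optimal plan between $P$ and $P_n$, and using Birkhoff's theorem, gives $n^{-1}\max_\gamma\sum_t\langle\epsilon_t,\gamma_t\rangle\ge\mu-\mathcal W$. Hence, for every coupling,
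$$n^{-1}\sum_te(\epsilon_t,\gamma_t)\le2\mathcal W+n^{-1}\operatorname{def}(\epsilon,\gamma).$$

By (2.3), the right-hand side is $O_{\rm P}(n^{-\beta})$, uniformly over $\tau$ and $\gamma\in\mathcal S(Z^\tau)$. Also, $e(z,F_n(z+y))\le2|y|$. Take $r=n^{-\beta/2}$ in (C.1), and use $|g-g'|^2\le2|g-g'|$ for gridpoints $g,g'$. Both claims follow. ∎

Let $\kappa:=\beta/8$. By Assumption 3(ii), there are $n^\kappa$-Lipschitz functions $\chi_{\ell n}$ with $\|a_\ell-\chi_{\ell n}\|_{\nu_n}^2=o(1/\log n)$. After truncation, $|\chi_{\ell n}|\le\|a_\ell\|_\infty$. Since their $L^2(\nu_n)$ norms are bounded, also $|\chi_{\ell n}|\le Cn^\kappa$.

Let $\psi_{\ell n}$ be the convolution of $\chi_{\ell n}\circ F_n$ with a smooth mollifier of radius $n^{-\beta}$. These sequences are regular, and $|\psi_{\ell n}|\le\|a_\ell\|_\infty$. By Lemma C1,
$$\|\psi_{\ell n}-\chi_{\ell n}\circ F_n\|_P=O(n^{-\beta/8}).$$
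For bounded continuous $\chi$, we have $\|(a_\ell-\chi)\circ F_n\|_P=\|a_\ell-\chi\|_{\nu_n}$. Assumption 2 and Lemma A1 therefore give $\psi_{\ell n}\to J_\ell\circ F$ in $L^2(P)$.

Now compare, in this order,
$$a_\ell(\gamma),\quad\chi_{\ell n}(\gamma),\quad\chi_{\ell n}(F_n(\epsilon)),\quad\psi_{\ell n}(\epsilon),\quad\psi_{\ell n}(Z^\tau).$$
In the norm $\|\cdot\|_n$, the first difference is $o((\log n)^{-1/2})$. The other three are $O_{\rm P}(n^{-\beta/8})$, uniformly in $\tau$ and $\gamma\in\mathcal S(Z^\tau)$.

Hence there is a deterministic $\delta_n\to0$ such that, with probability tending to one,
$$\max_{\ell=1,2}\|a_\ell(\gamma)-\psi_{\ell n}(z)\|_n\le\delta_n(\log n)^{-1/2} \tag{C.2}$$
for all $z=Z^\tau$ with $|\tau|\le M$ and all $\gamma\in\mathcal S(z)$.

### C.2 Counting nearly optimal couplings

Let $f_n$ be the convolution of $f$ with the density proportional to $e^{-n|y|}$. Let $\tilde{\rm P}$ denote probability when the innovations have density $f_n$. We use three properties.

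- The function $\log f_n$ is $n$-Lipschitz.
- By convexity of the squared Hellinger distance, $f_n$ satisfies the first inequality in (2.2).
- For the same reason, $\int(f_n^{1/2}-f^{1/2})^2=O(n^{-2})$. The two laws of $(\epsilon_1,\dots,\epsilon_n)$ are therefore at total variation distance $o(1)$.

The map $\epsilon\mapsto Z^\tau$ is triangular with unit Jacobian. By (2.1), the density of $Z^\tau$ under $\tilde{\rm P}$ is
$$p(z)=\prod_tf_n(z_t+h_t(z)),\qquad h_t(z):=n^{-1/2}\tau\Big(y_t(\theta_\tau)+\sum_{u<t}H_u(\theta_\tau)z_{t-u}\Big).$$
In particular,
$$|\log p(z)-\log p(\tilde z)|\le2n\sum_t|z_t-\tilde z_t|. \tag{C.3}$$

The next result is an isolation lemma, in the tradition of Mulmuley et al. (1987), Beier and Vöcking (2006), and Röglin and Teng (2009).

**Lemma C2.** *For each fixed integer $m\ge1$, $\ \tilde{\rm P}[\#\mathcal S(Z^\tau)>n^{3m}]\le n^{-m}$.*

*Proof.* We use Natarajan's (1989) lemma; see Shalev-Shwartz and Ben-David (2014, Lemma 29.4). It states that a family of more than $n^{3m}$ maps from $\{1,\dots,n\}$ into a set of at most $n$ labels shatters some set $I=\{t_1,\dots,t_m\}$. This means that there are labels $g_l\ne g_l'$ such that each of the $2^m$ maps $t_l\mapsto g_l$ or $g_l'$ is the restriction of a member of the family.

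Fix $I$ and the pairs $(g_l,g_l')$. There are at most $n^{3m}$ choices. For a labeling $y$ of $I$, let $V(y)$ be the maximum of $\sum_{t\notin I}\langle z_t,\gamma_t\rangle$ over the couplings that extend $y$. This depends only on $(z_t)_{t\notin I}$. If $y$ extends to a member of $\mathcal S(z)$, then $\sum_{t\in I}\langle z_t,y_t\rangle+V(y)$ is within $\eta$ of the optimal value.

Let $y^0:=(g_1,\dots,g_m)$, and obtain $y^l$ from $y^0$ by replacing $g_l$ with $g_l'$. Shattering implies
$$\big|\langle z_{t_l},g_l-g_l'\rangle+V(y^0)-V(y^l)\big|\le\eta,\qquad l=1,\dots,m.$$
Let $x_l$ be the component of $z_{t_l}$ in the direction $g_l-g_l'$, and condition on all the other coordinates of $z$. By Assumption 3(i), each $x_l$ must lie in a given interval of length at most $2\eta n^{K_0}$.

By (C.3), on the cube of side $1/n$ centered at any point, the conditional density of $(x_1,\dots,x_m)$ is at least $e^{-m}$ times its value at the center. That density is therefore bounded by $(en)^m$. The total probability is at most
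$$n^{3m}(2e\,n^{K_0+1}\eta)^m=(2e/n^2)^m\le n^{-m}.\qquad∎$$

### C.3 Approximate exchangeability of the residuals

Let $\mathcal G:=\{z:\sum_t|z_t|^2\le n\log n\}$. This set is invariant under permutations.

**Lemma C3.** *For every $K>0$, there exist $K',K''$ with the following property. Let $\mathcal A\subset\mathcal G$ be a Borel set. Suppose that, for every $z$ and every set $B$ of at most $K'\log^2n$ indices, a proportion at most $n^{-K''}$ of the permutations $\pi$ that fix $B$ pointwise satisfy $z\circ\pi\in\mathcal A$. Then $\tilde{\rm P}[Z^\tau\in\mathcal A]\le n^{-K}$.*

*Proof.* Let $L$ be the smallest integer with $\rho^L\le n^{-3}$. Obtain $\tilde h_t$ from $h_t$ by keeping only the terms with $u\le L$. On $\mathcal G$, we have
$$\sum_t|h_t-\tilde h_t|\le1/n,\qquad\sum_t|\tilde h_t|^2\le C\log n .$$
Thus $p\le e\prod_tp_t$ on $\mathcal G$, where $p_t:=f_n(z_t+\tilde h_t)$.

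Put $Q_t:=p_t/f_n(z_t)$, and decompose
$$p_t=r_tf_n(z_t)+u_t,\qquad r_t:=Q_t1_{\{Q_t\le4\}},\qquad u_t:=p_t1_{\{Q_t>4\}}.$$
Let $v_t:=\int(Q_t^{1/2}-1)^2f_n\,dz_t$, so that $v_t\le\mathcal I|\tilde h_t|^2/4$. We have $Q\le4(Q^{1/2}-1)^2$ for $Q>4$, and $Q^21_{\{Q\le4\}}\le2Q-1+9(Q^{1/2}-1)^2$ for all $Q\ge0$. Hence
$$\int u_t\,dz_t\le4v_t,\qquad\int r_t^2f_n\,dz_t\le1+9v_t .$$

Let $\lambda_t$ be any one of $r_tf_n+eu_t$, $\ r_t^2f_n+u_t$, or $f_n+u_t$. Then $\int\lambda_t\,dz_t\le1+13v_t$. Integrating $\prod_t\lambda_te^{-13v_t}$ successively in $z_n,\dots,z_1$ gives at most one. Therefore $\int_{\mathcal G}\prod_t\lambda_t\le n^{C_1}$ for some constant $C_1$.

For $D\subset\{1,\dots,n\}$, define
$$r_D:=\prod_{t\notin D}r_t,\qquad q_D:=\prod_{t\notin D}f_n(z_t)\prod_{t\in D}u_t .$$
Then $\prod_tp_t=\sum_Dr_Dq_D$. Expanding the three products $\prod_t\lambda_t$ shows that each of
$$\sum_De^{\#D}\int_{\mathcal G}r_Dq_D,\qquad\sum_D\int_{\mathcal G}r_D^2q_D,\qquad\sum_D\int_{\mathcal G}q_D$$
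is at most $n^{C_1}$.

Let $k:=(C_1+K+1)\log n$. The function $q_D$ is invariant under the permutations that fix $\{t-u:t\in D,\ 0\le u\le L\}$ pointwise. If $\#D\le k$, this set has at most $K'\log^2n$ elements, for a suitable $K'$. Averaging over these permutations gives $\int_{\mathcal A}q_D\le n^{-K''}\int_{\mathcal G}q_D$.

Use the first bound for $\#D>k$, and the Cauchy–Schwarz inequality with the other two for $\#D\le k$. This yields
$$\tilde{\rm P}[Z^\tau\in\mathcal A]\le e\,n^{C_1}\big(e^{-k}+n^{-K''/2}\big).$$
Take $K''=2(C_1+K+1)$. ∎

### C.4 An exponential inequality for serial statistics

We use Theorem 4.3 of Bercu et al. (2015) in the following form. If $\pi$ is a uniform permutation of $N$ objects and $S=\sum_lc_{l\pi(l)}$, then, with an absolute constant $C$,
$${\rm P}\Big[|S-{\rm E}S|>C\Big(\big(sN^{-1}\textstyle\sum_{l,j}c_{lj}^2\big)^{1/2}+s\max_{l,j}|c_{lj}|\Big)\Big]\le4e^{-s},\qquad s>0. \tag{C.4}$$

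**Lemma C4.** *Let $x,y\in\mathbb R^n$ and $1\le i<n$. Let $\pi$ be uniform among the permutations that fix a set $B$ pointwise, where $\#B\le n/2$. With probability at least $1-16e^{-s}$,*
$$|\mathcal C_i(x\circ\pi,y\circ\pi)|\le C\Big(s^{1/2}\|x\|_n\|y\|_n+(s+\#B)\,n^{-1/2}\|x\|_\infty\|y\|_\infty\Big).$$

*Proof.* Discard the pairs $(t,t-i)$ that meet $B$, and center $x$ and $y$ at their averages over the $N:=n-\#B$ other indices. This costs at most $C\,\#B\,n^{-1/2}\|x\|_\infty\|y\|_\infty$. Centering does not increase sums of squares, and it at most doubles maxima.

Split the remaining pairs into two families of disjoint pairs. Consider one family $(t_l,t_l-i)$, $l\le m$, where $m\le N/2$. Given the $\pi(t_l)$, the sum $\sum_lx_{\pi(t_l)}y_{\pi(t_l-i)}$ is a permuted sum on $N-m\ge n/4$ objects, after padding with zero rows. By (C.4), its deviation from its conditional mean is at most
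$$C\big((sn)^{1/2}\|x\|_n\|y\|_n+s\|x\|_\infty\|y\|_\infty\big)$$
outside probability $4e^{-s}$.

That conditional mean equals
$$-\Big(\sum_lx_{\pi(t_l)}\Big)\Big((N-m)^{-1}\sum_ly_{\pi(t_l)}\Big).$$
The second factor is at most $C\min(\|y\|_n,\|y\|_\infty)$ in absolute value. The first is a centered permuted sum. By (C.4), it is at most $C((sn)^{1/2}\|x\|_n+s\|x\|_\infty)$ outside probability $4e^{-s}$. Add the two families and divide by $n^{1/2}$. ∎

### C.5 End of the proof

Let $\mathcal N$ be an $n^{-K_0-7}$-net of $\{|\tau|\le M\}$, with $\#\mathcal N\le n^K$ for a fixed integer $K$. Put $m:=K+1$ and fix $\zeta>0$.

Let $\mathcal A$ be the set of $z\in\mathcal G$ such that $\#\mathcal S(z)\le n^{3m}$ and such that some $\gamma\in\mathcal S(z)$ satisfies both (C.2) and
$$\max_{i<n}\big|\mathcal C_i(a_1(\gamma),a_2(\gamma))-\mathcal C_i(\psi_{1n}(z),\psi_{2n}(z))\big|>\zeta. \tag{C.5}$$
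The difference in (C.5) equals
$$\mathcal C_i\big(a_1(\gamma)-\psi_{1n}(z),\,a_2(\gamma)\big)+\mathcal C_i\big(\psi_{1n}(z),\,a_2(\gamma)-\psi_{2n}(z)\big).$$
Under (C.2), in each of these two terms the product of the $\|\cdot\|_n$ norms is $O(\delta_n(\log n)^{-1/2})$. The product of the maxima is at most $2\|a_1\|_\infty\|a_2\|_\infty$.

Let $K',K''$ be given by Lemma C3 for the exponent $K+1$. Fix $z$ and a set $B$ with $\#B\le K'\log^2n$. Apart from (C.5), all the conditions defining $\mathcal A$ are invariant under a joint permutation of $z$ and $\gamma$.

Apply Lemma C4 with $s=(K''+3m+2)\log n$. By Assumption 3(iii) and because $\delta_n\to0$, its bound tends to zero. Take a union bound over $\gamma\in\mathcal S(z)$, over $i$, and over the two terms. The proportion of permutations fixing $B$ for which $z\circ\pi\in\mathcal A$ is then at most
$$32\,n^{3m+1}e^{-s}\le n^{-K''}.$$
Lemmas C2 and C3 now give
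$$\tilde{\rm P}\big[Z^{\tau'}\in\mathcal A\ \text{ or }\ \#\mathcal S(Z^{\tau'})>n^{3m}\ \text{ for some }\tau'\in\mathcal N\big]\le2/n .$$
By the total variation bound, this event also has vanishing probability under $f$.

Under $f$, with probability tending to one, (C.2) holds, every $Z^\tau$ lies in $\mathcal G$, and $\sum_t|Y_t|\le n^{3/2}/2$. Work on the intersection of these events with the complement of the previous one.

Take any $|\tau|\le M$ and any optimal coupling $\gamma$ for $Z^\tau$. Let $\tau'$ be a nearest point of $\mathcal N$. By (2.3), $\gamma\in\mathcal S(Z^{\tau'})$. Since $Z^{\tau'}\notin\mathcal A$, inequality (C.5) fails for $\gamma$ at $z=Z^{\tau'}$. Therefore, simultaneously for all $i$,
$$\sup_{|\tau|\le M}|R_i(\tau)|\le\zeta+Cn^{-7}+\sup_{|\tau|\le M}\big|\mathcal C_i(\psi_{1n}(Z^\tau),\psi_{2n}(Z^\tau))-\bar T_i+K_1\tau H_iK_2'\big|.$$
Multiply by $w_i$, sum over $i$, and apply Lemma B1. Since $\zeta$ is arbitrary, the proof is complete. ∎

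## Appendix D: Proof of Proposition 3.3

Here $Z_t^s=\epsilon_t-n^{-1/2}s\epsilon_{t-1}$, with $\epsilon_0=0$. Since $H_2=0$, we have $R_2(s)-R_2(0)=T_2(\theta_s)-T_2(0)$. Let
$$\mathcal N:=\{l\,n^{-2/5}:\ l\text{ an integer},\ 0\le l\le n^{1/10}\},\qquad\delta:=n^{-4/5}.$$
For $s\in\mathcal N$, we have $|Z_t^s-\epsilon_t|\le\delta$.

Let $t_j(s)$ be the index of the $j$th smallest $Z_t^s$. Put $b_t:=U_{t-2}$ for $t\ge3$, and $b_1=b_2:=0$. For $t\ge3$, $b_t$ is uniform on $[-1,1]$.

**Step 1: the orderings at different $s$ decorrelate.** Fix $s\ne s'$ in $\mathcal N$. Let $t^*$ be the index whose rank at $s'$ equals the rank of $t$ at $s$. Put
$$S:=\sum_tb_tb_{t^*}=\sum_jb_{t_j(s)}b_{t_j(s')}.$$
Order statistics move by at most $\delta$ between $s$ and $s'$, so $|\epsilon_{t^*}-\epsilon_t|\le3\delta$. It follows that $t^*$ is determined by the pairs $(\epsilon_u,\epsilon_{u-1})$ with $u$ in the window $\{u:|\epsilon_u-\epsilon_t|\le5\delta\}$.

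Resample $\epsilon_v$ as $\tilde\epsilon_v$. This affects the $t$th term of $S$ only if $\epsilon_t$ is within $5\delta$ of one of $\epsilon_v,\tilde\epsilon_v,\epsilon_{v+1},\epsilon_{v+2}$. The number of such $t$ has second moment $O(n^2\delta^2)$. By the Efron–Stein inequality, ${\rm Var}\,S=O(n^{7/5})$.

To bound the mean, fix $t\ge3$ and resample $\epsilon_{t-2}$. Outside an event of probability $O(\delta)$, this leaves $b_{t^*}1_{\{t^*\ne t\}}$ unchanged. The resampled version is independent of the centered variable $b_t$. Hence ${\rm E}[b_tb_{t^*}1_{\{t^*\ne t\}}]=O(\delta)$.

It remains to bound ${\rm P}[t^*=t]$. Condition on $\epsilon_t=x$ and $\epsilon_{t-1}=y$. The change in the rank of $t$ is
$$\sum_{u\ne t}\big(1\{Z_u^{s'}<Z_t^{s'}\}-1\{Z_u^s<Z_t^s\}\big).$$
Apart from $u\in\{1,t-1,t+1\}$, the summands are 1-dependent. They have mean $-n^{-1/2}(s'-s)(yf(x)+O(\delta))$ and second moment at most $2n^{-1/2}|s'-s|$.

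Let $\mu:=n^{1/2}|s'-s|\ge n^{1/10}$. The change in rank has absolute mean at least $\mu(|y|f(x)-o(1))-3$ and variance $O(\mu)$. Chebyshev's inequality and dominated convergence give ${\rm P}[t^*=t]\to0$, uniformly in $t,s,s'$.

Thus ${\rm E}S=o(n)$. There are $O(n^{1/5})$ pairs $(s,s')$, so Chebyshev's inequality yields $\max_{s\ne s'}|S|=o_{\rm P}(n)$.

Put $x_j(s):=\gamma_{t_j(s)-2}(\theta_s)$ if $t_j(s)\ge3$, and $x_j(s):=0$ otherwise. By Lemmas C1 and A1, $\sum_j(x_j(s)-b_{t_j(s)})^2=o_{\rm P}(n)$, uniformly in $s$. Also, $\sum_tb_t^2=n/3+o_{\rm P}(n)$. With probability tending to one, therefore,
$$|x(s)-x(s')|^2\ge n/2\quad\text{for all }s\ne s'\text{ in }\mathcal N. \tag{D.1}$$

**Step 2: random scores.** Let $\xi_1,\dots,\xi_n$ be i.i.d. symmetric signs, independent of the data. We use Sudakov's minoration for Bernoulli processes (Talagrand 1993). If $N$ vectors $x$ with entries in $[-1,1]$ are at mutual distances at least $r$, then
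$${\rm E}\max_x\langle\xi,x\rangle\ge c_0\min\big(r(\log N)^{1/2},\,r^2\big),$$
with an absolute constant $c_0>0$.

Given the data, both $\max_s\langle\xi,x(s)\rangle$ and $\langle\xi,x(0)\rangle$ have variance at most $n$. By (D.1), for some $c>0$,
$$\max_{s\in\mathcal N}\langle\xi,x(s)-x(0)\rangle\ge4c\,(n\log n)^{1/2}$$
with probability tending to one. By Fubini's theorem, the same holds for some deterministic sign vectors $\xi=\xi^{(n)}$.

Let $\chi_n$ be the piecewise linear function with $\chi_n(g_j)=\xi_j(\log n)^{-1/2}$, constant beyond the extreme gridpoints. The gridpoints sum to zero, so $|\sum_jx_j(s)|\le2$. With first score $\chi_n$, we thus have
$$T_2(\theta_s)=(n\log n)^{-1/2}\langle\xi,x(s)\rangle+O(n^{-1/2}).$$

**Step 3: a fixed score function.** Put $J_1:=\sum_k\chi_{n_k}$, where the $n_k$ are chosen inductively so that two conditions hold.

- $\log n_{k+1}\ge4n_k^2$.
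- At $n=n_k$, the Lipschitz score $\sum_{l<k}\chi_{n_l}$ contributes at most $1/k$ to $\sup_{|s|\le1}|T_2(\theta_s)-T_2(0)|$, with probability at least $1-1/k$. This is possible by Proposition 3.2(ii).

The tail $\sum_{l>k}\chi_{n_l}$ is bounded by $1/n_k$, so it contributes $O(n_k^{-1/2})$. Along the sequence $n_k$, we obtain $\sup_{|s|\le1}|R_2(s)-R_2(0)|\ge3c$ with probability tending to one. This implies $\sup_{|s|\le1}|R_2(s)|>c$.

Finally, for $1/n_{k+1}<r\le1/n_k$, the modulus of continuity of $J_1$ at $r$ is at most
$$C\,r\,n_k(\log n_k)^{-1/2}+C(\log n_{k+1})^{-1/2}\le2C(\log(1/r))^{-1/2}.\qquad∎$$
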